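\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\nc}{\nabla^{\mathrm c}}

\title[Total curvature and period images]
{Total Curvature and the Algebraicity of Period Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

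\begin{document}
\begin{abstract}
We prove that period images are algebraic without assuming that the
source is algebraic. For a complete K\"ahler manifold of finite volume
with Ricci curvature bounded below, the closure of the image of any
period map to an arithmetic quotient is quasi-projective, with ample
Griffiths line bundle. The same holds for Zariski open subsets of
compact complex spaces. An irreducible closed horizontal subspace of a
neat arithmetic quotient is quasi-projective if and only if it has
finite total curvature, and if and only if it is definable in an
o-minimal structure. For arbitrary monodromy, a manifold with complete
Hodge metric is quasi-projective if and only if its scalar curvature is
integrable. An example shows that finite volume is not enough in this
last statement.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

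Fix a polarized lattice of weight $w$, a connected component $D$ of its
period domain, and an arithmetic group $\Gamma$ of isometries that
preserves $D$. By a period map on a reduced complex space $B$ we mean a
holomorphic map $B\to\Gamma\backslash D$ that lifts locally to $D$ and is
horizontal on $B_{\reg}$. Write $\cH$ for the tautological flat bundle,
$F^\bullet$ for its Hodge filtration, and
$$
 \Lambda=\bigotimes_{0\ne F^p\ne\cH}\det F^p
$$
for the Griffiths line bundle. The Chern form $\omega$ of $\Lambda$
restricts to a K\"ahler form on every horizontal submanifold. This is
the Hodge metric.

When $B$ is algebraic, the closure of the image of a period map is
quasi-projective and $\Lambda$ is ample on it. This conjecture of
Griffiths was proved by Bakker--Brunebarbe--Tsimerman
\cite[Theorem~1.1]{BBT}, and again, without o-minimality, by Liu--Shen
\cite[Theorem~1.1]{LS}. In both proofs the image inherits its algebraic
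structure from the source. We obtain that structure from the curvature
of the image.

\subsection*{Period maps with analytic sources}

\begin{theorem}[Algebraicity and polarization]\label{intro:source}
Let $\Phi:B\to\Gamma\backslash D$ be a period map. Assume one of the
following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B$ is a connected complex manifold with a complete K\"ahler
metric of finite volume whose Ricci curvature is bounded below.
\item $B$ is the complement of a nowhere dense closed analytic subset in
a reduced compact complex space $\bar B$.
\end{enumerate}
Then there are a reduced quasi-projective scheme $Y$, a holomorphic map
$f:B\to Y^{\an}$, and a closed analytic immersion
$i:Y^{\an}\hookrightarrow\Gamma\backslash D$ with
$$
 \Phi=i\circ f,\qquad i(Y^{\an})=\overline{\Phi(B)},
$$
and $i^*\Lambda$ is the analytification of an ample $\mathbb Q$-line
bundle. In case \textup{(a)}, $\dim Y$ is the generic rank of $\Phi$. In
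case \textup{(b)}, $f$ extends to a meromorphic map from $\bar B$ to a
projective closure of $Y$.
\end{theorem}

A smooth quasi-projective variety satisfies (a), with a metric of
Poincar\'e type. A reduced separated algebraic space of finite type
satisfies (b), and the last assertion then makes $f$ algebraic. So the
theorem contains the algebraic case.

In (a) we do not assume that $B$ has a compactification or finite
topological type, or that $\Phi$ is proper or generically finite. Even
the analyticity of $\overline{\Phi(B)}$ is part of the conclusion. None
of completeness, finite volume and the Ricci bound can be omitted
(Example~\ref{ex:exp}).

\subsection*{The algebraic horizontal subspaces}

Let $\Gamma$ be neat. Let $Y\subset\Gamma\backslash D$ be a reduced
irreducible closed analytic subspace of dimension $n\ge1$, with
horizontal regular locus. On $Y_{\reg}$ let $\kappa$ be the Chern form
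of the canonical bundle for the Hodge metric. It is positive, and
$\kappa\wedge\omega^{n-1}$ is a constant multiple of
$|\mathrm{Scal}|\,\omega^n$. On a resolution $X\to Y$, let $R$ be the
divisor of zeros of the $n$-th exterior power of the differential of
$X\to\Gamma\backslash D$. The \emph{total curvature} of $Y$ is
\begin{equation}\label{intro:tau}
 \tau(Y)=\int_{Y_{\reg}}\kappa\wedge\omega^{n-1}+\int_R\omega^{n-1}.
\end{equation}
Divisors contracted in $Y$ contribute nothing. Thus the second term
measures the ramification of the normalization, and it vanishes when $Y$
is normal.

\begin{theorem}[Characterization of period images]\label{intro:image}
For $Y$ as above, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is the analytification of a quasi-projective variety.
\item $\tau(Y)<\infty$.
\item $Y$ is definable in some o-minimal expansion of the real field.
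\end{enumerate}
When they hold, $Y$ is the closure of the image of a period map on a
smooth affine variety, and $\Lambda|_Y$ is algebraic and ample.
\end{theorem}

Definability refers to the semialgebraic structure on
$\Gamma\backslash D$ given by Siegel sets \cite{BKT}. The implication
from (iii) to (i) is an o-minimal Chow theorem for horizontal subspaces,
although $\Gamma\backslash D$ itself is usually not algebraic.

\subsection*{Complete Hodge metrics}

The analytic part of the proof uses neither a lattice nor discreteness
of the monodromy. For smooth spaces it gives the following.

\begin{theorem}[Arbitrary monodromy]\label{intro:intrinsic}
Let $Y$ be a connected complex manifold with a polarized complex
variation of Hodge structure. Suppose that the period map is an
immersion and that the Hodge metric is complete. Then $Y$ is
quasi-projective if and only if the scalar curvature of the Hodge metric
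is integrable.
\end{theorem}

Finite total curvature implies finite volume, and one would like finite
volume alone to suffice. For Theorem~\ref{intro:intrinsic} this is
false, already on a curve with monodromy in
$\mathrm{Sp}_4(\Z[\frac12])$ (Example~\ref{ex:volume}). For
Theorem~\ref{intro:image} we prove it when $Y$ lies in some algebraic
period image (Proposition~\ref{prop:stoll}). For a general horizontal
subspace of an arithmetic quotient we have not decided it.

The proofs run as follows. Each of our hypotheses bounds the total
curvature of a class of finite volume forms on $Y_{\reg}$. This limits
the vanishing orders of sections of $K^e\otimes\Lambda^l$ that lie in
some $L^p$, so their quotients form an algebraic function field. The
same bound controls first derivatives, and shows that the flat
connection is defined over that field. We obtain an algebraic
differential equation on an affine variety $Z$. Its solutions agree with
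the period map on an open set, and finite volume prevents them from
leaving $D$. Hence $Z$ carries a period map with dense image in $Y$.
For arithmetic $\Gamma$ we then apply \cite[Theorem~1.1]{BBT}, which we
use and do not reprove.

\subsection*{Relation to previous work}

The conjecture was posed in \cite{Griffiths1970}. Sommese proved a
function field version by means of $L^2$ adjoint sections
\cite{Sommese1978}. Variations on Zariski open subsets of compact
K\"ahler manifolds were shown in \cite[\S7]{BBT} to come from algebraic
varieties; Theorem~\ref{intro:source}(b) removes the K\"ahler
assumption. The definable image theorem \cite[Theorem~1.3]{BBT}, the
Shafarevich morphisms of \cite{BBT24} and the Baily--Borel
compactifications of \cite{BFMT} all start from an algebraic source.

For curves, the link between total curvature and finite conformal type
is Huber's theorem \cite{Huber}. In higher dimension, complete K\"ahler
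manifolds of finite volume were compactified by Siu--Yau, Nadel--Tsuji,
Mok--Zhong and Yeung \cite{SiuYau,NadelTsuji,MokZhong,Yeung}, under
pointwise curvature bounds and, in some cases, topological hypotheses.
Lu applied Yeung's theorem to smooth moduli spaces whose Hodge metric is
complete with bounded sectional curvature \cite[\S5]{Lu}.
Theorem~\ref{intro:image} allows singularities, and neither it nor
Theorem~\ref{intro:intrinsic} assumes a lower curvature bound or finite
topology.

Combining $L^2$ sections with Siegel's counting argument is the method
of \cite{Demailly1985,MokZhong}, and our derivative estimate is a form
of Nevanlinna's lemma on the logarithmic derivative. The difficult step
in that method is to control the complement of the image in the
algebraic model. Here the rational flat connection does this.

\subsection*{Organization}

Section~\ref{sec:spaces} constructs $L^2$ sections, and
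Section~\ref{sec:mass} proves the curvature bounds.
Sections~\ref{sec:field} and~\ref{sec:continuation} construct the
algebraic source. Theorems~\ref{intro:source} and~\ref{intro:image} are
proved in Section~\ref{sec:arithmetic}. The last section contains the
proof of Theorem~\ref{intro:intrinsic} and the results on finite volume.

\section{Complete Hodge spaces and square-integrable sections}
\label{sec:spaces}

Until Section~\ref{sec:arithmetic}, $D=G/V$ is a connected period domain
of polarized real Hodge structures on $(H_\R,Q)$, with compact dual
$\check D$. We normalize $dd^c=\frac i{2\pi}\partial\bar\partial$, and
fix an invariant Hermitian metric $g_D$ that agrees with $\omega$ on
horizontal vectors. We use three standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item On a horizontal submanifold, $\omega$ has nonpositive bisectional
curvature, and its holomorphic sectional curvature is bounded above by a
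negative constant depending only on $D$
\cite{GriffithsSchmid}, \cite[Theorem~1.2]{Lu}. Hence
$\kappa\ge c_0\omega$ with $c_0=c_0(D)>0$.
\item The Chern curvatures of $\cH$ and $F^p$ for the Hodge metric are
invariant tensors on $D$. So is the difference between the flat
connection $\nabla$ and the Chern connection $\nc$ of $\cH$. These
tensors are therefore bounded for $g_D$.
\item The period map of a variation on $(\Delta^*)^k\times\Delta^l$ is
Lipschitz for the Poincar\'e metric. If the monodromy is trivial, it
extends to a holomorphic map $\Delta^{k+l}\to D$
\cite[\S9]{Griffiths1970III}.
\end{enumerate}

A \emph{Hodge space} is a reduced irreducible complex space $Y$ of
dimension $n\ge1$, with a polarized real local system and a holomorphic
Hodge filtration, subject to two conditions. The local period maps are
closed embeddings $\phi:O\to O'$ into open subsets of $D$, and they are
horizontal on $Y_{\reg}$. We call these maps \emph{period charts}. Two
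of them differ locally by an element of $G$, so paths in $Y$ have a
length.

We call $Y$ \emph{complete} if there is a proper function
$r:Y\to[0,\infty)$ that is locally the restriction of a smooth function
on $D$ with gradient of norm at most one. There are two examples. One is
an irreducible closed horizontal subspace of $\Gamma\backslash D$, for
$\Gamma\subset G$ discrete and torsion-free. The other is a manifold with
an immersive period map and complete Hodge metric. In both cases $r$ is
obtained by smoothing a distance function.

In a complete Hodge space, a path $[0,1)\to Y$ of finite length
converges. Indeed $r$ is bounded along it, so it has an accumulation
point, and it cannot enter and leave a small neighborhood of that point
infinitely often.

Fix a resolution $\nu:X\to Y$ that is an isomorphism over $Y_{\reg}$,
and regard $Y_{\reg}$ as an open subset of $X$. Put
$\vol(Y)=\int_{Y_{\reg}}\omega^n$. In coordinates on $X$, write
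$\omega^n=e^\varphi\,dV$. Up to a constant, $e^\varphi$ is the squared
norm of $\bigwedge^nd(\phi\nu)$. By (H1), $\varphi$ is plurisubharmonic
on $Y_{\reg}$, hence on $X$. The closed positive current $dd^c\varphi$
equals $\kappa$ on $Y_{\reg}$, and its part on $X\setminus Y_{\reg}$ is
$[R]$. We define $\tau(Y)$ by \eqref{intro:tau}.

\begin{lemma}\label{lem:complete}
Let $Y$ be a complete Hodge space, and let $A\ne Y$ be a closed analytic
subset containing the singular locus. Then $Y\setminus A$ has a complete
K\"ahler metric.
\end{lemma}

\begin{proof}
The construction goes back to Grauert \cite{Grauert}. Choose a locally
finite family of period charts $O_j$, and smooth functions $\chi_j$ with
compact support in $O_j$ whose nonvanishing loci cover $Y$. We may assume
that $A\cap O_j$ is the zero set of holomorphic functions $g_{jk}$ with
$\theta_j=\log\sum_k|g_{jk}|^2\le-3$. For $x\le-3$, the function
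$\beta(x)=1/\log(-x)$ satisfies
$$
 0<\beta<1,\qquad \beta'>0,\qquad
 (\beta')^2\le\frac1{x^2\log^2(-x)}\le\beta''.
$$
As $\theta_j$ is plurisubharmonic, the Cauchy--Schwarz inequality gives
$$
 dd^c\bigl(\chi_j^2\beta(\theta_j)\bigr)\ge
 \tfrac12\chi_j^2\beta''(\theta_j)\,d\theta_j\wedge d^c\theta_j-C_j\omega
 \qquad\text{on }Y\setminus A.
$$
Choose $\epsilon_j>0$ with $\sum\epsilon_jC_j\le\frac12$. Then
$\hat\omega=\omega+\sum\epsilon_jdd^c(\chi_j^2\beta(\theta_j))$ is a
K\"ahler form with $\hat\omega\ge\omega/2$. A path of finite
$\hat\omega$-length converges in $Y$, to a point where some $\chi_j$ is
nonzero. Near that point $\log\log(-\theta_j)$ has bounded
$\hat\omega$-gradient. So the limit does not lie in $A$.
\end{proof}

\begin{proposition}\label{prop:jets}
Let $Y$ be a complete Hodge space, $S\subset Y_{\reg}$ a finite set, and
$E$ one of the bundles $\cO$, $F^p$. For all $m\ge m_S$, the holomorphic
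sections of $K_X\otimes\Lambda^m\otimes E$ on $X$ that are
square-integrable on $Y_{\reg}$ realize arbitrary $1$-jets at $S$.
\end{proposition}

\begin{proof}
Let $\gamma\le0$ have compact support in $Y_{\reg}$, be smooth off $S$,
and equal $(n+1)\log|z|^2$ in local coordinates at each point of $S$. By
(H2), for large $m$ the bundle $\Lambda^m\otimes E$, with its metric
multiplied by $e^{-\gamma}$, has Nakano curvature at least $\omega$ on
$Y_{\reg}\setminus S$. Let $\eta$ be a smooth section with compact
support, holomorphic near $S$, with the prescribed jets.

The manifold $Y_{\reg}\setminus S$ has a complete K\"ahler metric by
Lemma~\ref{lem:complete}. So Demailly's $L^2$ theorem
\cite[Theorem~4.1]{Demailly1982} solves $\bar\partial u=\bar\partial\eta$
there, with $\int|u|^2e^{-\gamma}\omega^n<\infty$. The $L^2$ norm of a top
form does not depend on the metric of the base. Hence the holomorphic
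section $\eta-u$ extends to $X$. The weight forces $u$ to vanish to
second order on $S$.
\end{proof}

\section{The curvature of finite volume forms}\label{sec:mass}

Let $Y$ be a Hodge space, and let $\mu$ be a smooth positive volume form
on $Y_{\reg}$. In coordinates on $X$, write $\mu=e^{\varphi_\mu}dV$, and
put $\kappa_\mu=dd^c\varphi_\mu$ on $Y_{\reg}$. We call $\mu$
\emph{admissible} if it has finite total mass and $\varphi_\mu$ extends to
a plurisubharmonic function in every chart of $X$. Define
$$
 \delta(Y)=\sup_{\mu\ \mathrm{admissible}}\
 \int_{Y_{\reg}}\kappa_\mu\wedge\omega^{n-1}.
$$
If $\vol(Y)<\infty$, then $\omega^n$ is admissible. This section gives two
criteria for $\vol(Y)$ and $\delta(Y)$ to be finite.

\subsection{A mass inequality}

\begin{lemma}\label{lem:mass}
Let $M$ be a connected complex manifold of dimension $N$, and $M^\circ$
the complement of a proper analytic subset. Let $\alpha$ be a smooth
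closed $(1,1)$-form on $M$, positive on $M^\circ$, with
$\int\alpha^N<\infty$. Assume that $M$ has a smooth exhaustion $r$ with
$|dr|_\alpha\le1$ on $M^\circ$.

Let $T$ be a closed positive $(1,1)$-current, smooth on $M^\circ$, and let
$u\in C^\infty(M^\circ)$ satisfy $\int e^u\alpha^N<\infty$. Assume that
$u+\varphi$ extends to a quasi-plurisubharmonic function for each local
potential $\varphi$ of $T$. If $P,P'$ are continuous nonnegative top forms
on $M^\circ$ with $dd^cu\wedge\alpha^{N-1}\ge P-P'$, then
$$
 \int_{M^\circ}P\le I:=\int_{M^\circ}P'
   +\int_{M\setminus M^\circ}T\wedge\alpha^{N-1}.
$$
\end{lemma}

\begin{proof}
We may assume $I<\infty$. Put $h(x)=x-\log(1+x)$ for $x\ge0$, and $h(x)=0$
for $x\le0$. This function is convex and of class $C^{1,1}$, with
$$
 0\le h'<1,\qquad (h')^2=x_+^2h'',\qquad h'(+\infty)=1.
$$
For $t>0$ let $u_t=h(u+t)$. Below, $h'$ and $h''$ are evaluated at $u+t$.

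The function $(x,y)\mapsto y+h(x-y+t)$ is convex and nondecreasing in each
variable, and it commutes with adding the same quantity to $x$ and $y$.
Hence $u_t+\varphi$ is quasi-plurisubharmonic. It follows that
$u_t\in W^{1,1}_{\rm loc}(M)$, and that the measure
$(dd^cu_t+T)\wedge\alpha^{N-1}$ is nonnegative on the null set
$M\setminus M^\circ$. So for a smooth cutoff $0\le\chi\le1$,
$$
 \int_M\chi^2dd^cu_t\wedge\alpha^{N-1}\ge
 \int_{M^\circ}\chi^2h'P+J-I,\qquad
 J=\int_{M^\circ}\chi^2h''\,du\wedge d^cu\wedge\alpha^{N-1}.
$$
In particular $J$ is finite. After integration by parts, the left side is
$$
 -2\int\chi h'\,d\chi\wedge d^cu\wedge\alpha^{N-1}
 \le J+\int(u+t)_+^2\,d\chi\wedge d^c\chi\wedge\alpha^{N-1}.
$$
Take $\chi=\chi_0(r/j)$, where $\chi_0$ is a fixed cutoff equal to one
near zero. Since $(u+t)_+^2$ is integrable, the last integral is
$O(j^{-2})$. Letting $j\to\infty$ gives $\int h'(u+t)P\le I$. Now let
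$t\to\infty$.
\end{proof}

\begin{proposition}\label{prop:tau}
If $Y$ is a complete Hodge space with $\tau(Y)<\infty$, then
$\vol(Y)<\infty$ and $\delta(Y)\le\tau(Y)$.
\end{proposition}

\begin{proof}
By (H1), $c_0\vol(Y)\le\tau(Y)$. For admissible $\mu$, apply
Lemma~\ref{lem:mass} on $X$, with $M^\circ=Y_{\reg}$, $\alpha=\omega$ and
$$
 T=dd^c\varphi,\quad u=\varphi_\mu-\varphi,\quad
 P=\kappa_\mu\wedge\omega^{n-1},\quad P'=\kappa\wedge\omega^{n-1}.
$$
Here $I=\tau(Y)$.
\end{proof}

\subsection{K\"ahler sources}

\begin{proposition}\label{prop:kahler}
Let $(B,\alpha)$ be a connected complete K\"ahler manifold of finite
volume, with Ricci curvature bounded below.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\Gamma\subset G$ be discrete and torsion-free, and let
$\Phi:B\to\Gamma\backslash D$ be a period map of generic rank $n\ge1$.
Then $\Phi(B)$ lies in an irreducible closed horizontal subspace of
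dimension $n$.
\item Let $\Phi:B\to Y$ be a holomorphic map of generic rank $n$ to a
Hodge space of dimension $n$. Then $\Phi(B)$ is dense in $Y$, and
$\vol(Y)$ and $\delta(Y)$ are finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=\dim B$. In both cases the Schwarz lemma of Yau and Royden
\cite{Yau,Royden} gives
\begin{equation}\label{eq:schwarz}
 \Phi^*\omega\le C\alpha.
\end{equation}
To see that it applies, let $\mathsf e$ be the trace of $\Phi^*\omega$. On
a dense open set, $\Phi$ factors locally through a horizontal submanifold.
There (H1) and the Chern--Lu formula give
$\Delta\log\mathsf e\ge c\,\mathsf e-C'$ with $c>0$. By continuity this
holds wherever $\mathsf e>0$, and Yau's maximum principle bounds
$\mathsf e$.

Consider the functional
$$
 \Theta(\beta)=\int_B\Phi^*\beta\wedge\alpha^{N-n}
$$
on compactly supported $2n$-forms. These are forms on $\Gamma\backslash D$
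in case (1), and on $Y_{\reg}$ in case (2). By \eqref{eq:schwarz}, the
pullback of a compactly supported form is bounded. Since $B$ has finite
volume, $\Theta$ is a positive current of bidimension $(n,n)$. It is
closed by Gaffney's Stokes theorem for complete manifolds \cite{Gaffney}.

(1) A small open subset of $B$ maps submersively onto a horizontal
submanifold $Y_0$ of dimension $n$. After shrinking $Y_0$, integration
along the fibers shows that $\Theta\ge c[Y_0]$ for some $c>0$. By Siu's
theorem \cite{Siu1974}, the points where $\Theta$ has Lelong number at
least $c$ form a closed analytic set of dimension at most $n$. Some
irreducible component $Y$ of this set contains an open part of $Y_0$. The
identity theorem shows that $\Phi(B)\subset Y$ and that the connected
manifold $Y_{\reg}$ is horizontal.

(2) Now $\Theta$ is a nonzero closed current of degree zero on $Y_{\reg}$,
so it is a constant $c>0$. In particular $\Phi(B)$ is dense. Let
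$B^\circ\subset\Phi^{-1}(Y_{\reg})$ be the locus where $\Phi$ has rank
$n$. By monotone convergence,
\begin{equation}\label{eq:push}
 \int_{B^\circ}\Phi^*\beta\wedge\alpha^{N-n}=c\int_{Y_{\reg}}\beta
\end{equation}
for every continuous nonnegative top form $\beta$. Taking $\beta=\omega^n$
gives $\vol(Y)<\infty$.

Let $\mu$ be admissible, and define $u$ on $B^\circ$ by
$e^u\alpha^N=\Phi^*\mu\wedge\alpha^{N-n}$. Then $e^u$ is integrable by
\eqref{eq:push}. The meromorphic map
$\tilde\Phi=\nu^{-1}\Phi:B\dashrightarrow X$ is holomorphic outside an
analytic set of codimension at least two. Where it is holomorphic, we have
locally
$$
 u=\varphi_\mu\circ\tilde\Phi+\log|\xi|_\alpha^2+\text{const},\qquad
 \xi=\tilde\Phi^*(dz_1\wedge\dots\wedge dz_n).
$$
The form $dd^c\log|\xi|^2$ is bounded below in terms of the curvature of
$\Omega^n_B$ alone. So $u$ is quasi-plurisubharmonic, with a locally
uniform bound, and it extends to all of $B$.

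The $\alpha$-trace of the curvature of $\Omega^n_B$ is the derivation
induced by $-\operatorname{Ric}$, which is bounded above. Therefore
$$
 dd^cu\wedge\alpha^{N-1}\ge
 \Phi^*\kappa_\mu\wedge\alpha^{N-1}-C''\alpha^N
 \qquad\text{on }B^\circ,
$$
with $C''$ independent of $\mu$. Apply Lemma~\ref{lem:mass} with $T=0$.
Using \eqref{eq:push}, \eqref{eq:schwarz} and $\kappa_\mu\ge0$, we get
$$
 c\int_{Y_{\reg}}\kappa_\mu\wedge\omega^{n-1}
 \le C^{n-1}\int_{B^\circ}\Phi^*\kappa_\mu\wedge\alpha^{N-1}
 \le C^{n-1}C''\int_B\alpha^N.\qedhere
$$
\end{proof}

\section{Rationality of the flat connection}\label{sec:field}

In this section $Y$ is a complete Hodge space with $\vol(Y)<\infty$ and
$\delta(Y)<\infty$. Norms are taken on $Y_{\reg}$, for $\omega$ and the
Hodge metric. We call a section \emph{moderate} if its norm lies in
$L^p(Y_{\reg},\omega^n)$ for some $p>0$. Since the volume is finite,
H\"older's inequality shows that sums and products of moderate sections
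are moderate.

\subsection{Zeros and derivatives of moderate sections}

By (H1) and (H2), there is an integer $k_0\ge1$ such that
$\omega\le k_0\kappa$ and the Chern curvature of $\cH$ is at most
$k_0\kappa$ in the sense of Griffiths. Fix a point $x_0\in Y_{\reg}$.

\begin{lemma}\label{lem:moderate}
Let $e,l\ge0$ and $k\ge e+k_0(l+1)$, and let $E$ be $\cO$ or $\cH$. Let
$s\ne0$ be a holomorphic section of $K_X^e\otimes\Lambda^l\otimes E$ on
$X$ with $|s|\in L^{2/k}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The Chern derivative $\nc s$ is moderate.
\item If $E=\cO$, then $\operatorname{ord}_{x_0}s\le Ck$, where $C$
depends only on $Y$ and $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\epsilon>0$ put $\mu_\epsilon=(\epsilon+|s|^2)^{1/k}\omega^n$. On
$Y_{\reg}$, the curvature of the bundle is at most $k\kappa$. The Bochner
formula gives
\begin{equation}\label{eq:bochner}
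 k\kappa_{\mu_\epsilon}=dd^c\log(\epsilon+|s|^2)+k\kappa
 \ge\frac{i}{2\pi}\,
 \frac{\epsilon\,\{\nc s,\nc s\}}{(\epsilon+|s|^2)^2}\ge0.
\end{equation}
In coordinates on $X$, the function $|s|^2e^{e\varphi}$ is smooth. Since
$k\ge e$, the density of $\mu_\epsilon$ is locally bounded on $X$. Its mass
is finite, so $\mu_\epsilon$ is admissible and
$$
 \int_{Y_{\reg}}k\kappa_{\mu_\epsilon}\wedge\omega^{n-1}\le k\,\delta(Y).
$$
With $\epsilon=1$, this shows that $|\nc s|/(1+|s|^2)$ lies in $L^2$, which
proves (1).

If $E=\cO$, the forms $k\kappa_{\mu_\epsilon}$ converge weakly, as
$\epsilon\to0$, to $[s=0]+(k-e)\kappa-l\omega\ge[s=0]$. So the divisor of
$s$ has volume at most $k\,\delta(Y)$ in a fixed coordinate ball about
$x_0$. Lelong's inequality gives (2).
\end{proof}

Let $\cK$ be the field of meromorphic functions on $X$ of the form $t/t'$,
where $t$ and $t'\ne0$ are moderate holomorphic sections of the same bundle
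$K_X^e\otimes\Lambda^l$. By Proposition~\ref{prop:jets}, elements of $\cK$
separate the points of $Y_{\reg}$ and give local coordinates at each of
them.

\begin{lemma}\label{lem:siegel}
The field $\cK$ is finitely generated over $\C$, of transcendence degree
$n$.
\end{lemma}

\begin{proof}
Say that a holomorphic section of $K_X^e\otimes\Lambda^l$ has level $k$ if
$k\ge e+k_0(l+1)$ and its norm lies in $L^{2/k}$. Every moderate section
has some level, and levels add under multiplication. By
Lemma~\ref{lem:moderate}(2), the sections of level $k$ of a given bundle
form a space of dimension at most $C_1k^n$.

Write $f_1,\dots,f_q\in\cK$ as $f_j=t_j/t_0$, with sections of level $k$.
Write $g\in\cK$ as $t/t'$, with sections of level $k'$. There are
$\binom{d+q}{q}(d'+1)$ monomials of degree $d$ in $t_0,\dots,t_q$ and of
degree $d'$ in $t,t'$. They are sections of one bundle, of level
$dk+d'k'$.

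Taking $q=n+1$, $d'=0$ and $d$ large shows that any $n+1$ elements of $\cK$
are algebraically dependent. Next take $q=n$, with $f_1,\dots,f_n$ local
coordinates at $x_0$, and fix $d'>n!\,C_1k^n$. For large $d$ the monomials
are linearly dependent. So every $g\in\cK$ has degree at most $d'$ over
$\C(f_1,\dots,f_n)$. The primitive element theorem finishes the proof.
\end{proof}

\subsection{An algebraic model for the connection}

Fix a nonempty finite set $S\subset Y_{\reg}$. Put
$A=K_X\otimes\Lambda^m$ with $m\ge m_S$, and let $q$ be the rank of $\cH$.
By Proposition~\ref{prop:jets}, we may choose square-integrable
holomorphic sections $s_0,\dots,s_n$ of $A$, and $\sigma_j$ of
$A\otimes F^{p_j}$ for $1\le j\le q$, with the following properties at
every point of $S$. The section $s_0$ does not vanish, the functions
$f_i=s_i/s_0$ are local coordinates, and the sections $v_j=\sigma_j/s_0$
with $p_j\ge p$ form a frame of $F^p$ for each $p$. Define meromorphic
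functions $a_{ij}^l$ on $X$ by
\begin{equation}\label{eq:connection}
 \nabla v_j=\sum_{i,l}a_{ij}^l\,df_i\otimes v_l.
\end{equation}

\begin{lemma}\label{lem:rational}
The functions $a_{ij}^l$ belong to $\cK$.
\end{lemma}

\begin{proof}
The sections
\begin{align*}
 \eta_i&=s_0^2\,df_i=s_0\nc s_i-s_i\nc s_0,\\
 \zeta_j&=s_0^2\,\nabla v_j
   =s_0\nc\sigma_j-\nc s_0\otimes\sigma_j+s_0(\nabla-\nc)\sigma_j
\end{align*}
of $\Omega_X^1\otimes A^2$ and $\Omega_X^1\otimes A^2\otimes\cH$ are
holomorphic on $X$. They are moderate by Lemma~\ref{lem:moderate}(1) and
(H2). Equation \eqref{eq:connection} reads
$s_0\zeta_j=\sum a_{ij}^l\,\eta_i\otimes\sigma_l$. Take the exterior
product, in both $\Omega^1_X$ and $\cH$, with all the $\eta$'s except
$\eta_i$ and all the $\sigma$'s except $\sigma_l$. This gives
$$
 a_{ij}^l=t/t',\qquad
 t'=(\eta_1\wedge\dots\wedge\eta_n)\otimes
    (\sigma_1\wedge\dots\wedge\sigma_q)\ne0,
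$$
where $t$ and $t'$ are moderate holomorphic sections of
$K_X\otimes A^{2n+q}\otimes\det\cH$. The polarization trivializes
$(\det\cH)^2$ by a section of constant norm. Hence
$a_{ij}^l=tt'/(t')^2\in\cK$.
\end{proof}

\begin{proposition}\label{prop:model}
There are a smooth affine variety $Z$ with function field $\cK$, the
complement $U$ of a proper analytic subset of $Y$ with
$S\subset U\subset Y_{\reg}$, and an open embedding $\pi:U\to Z^{\an}$
inducing the identification $\C(Z)=\cK$. Moreover, $(\cH,\nabla,F^\bullet)|_U$
is the pullback of a filtered algebraic bundle with integrable connection
on $Z$. This bundle satisfies Griffiths transversality, and its period
differential is everywhere injective.
\end{proposition}

\begin{proof}
Let $\cK_S\subset\cK$ be the ring of elements that are holomorphic at the
points of $S$. It is integrally closed in $\cK$, and it contains the $f_i$
and the $a_{ij}^l$.

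Its fraction field is $\cK$. Indeed, for every $m\ge m_S$ the bundle
$K_X\otimes\Lambda^m$ has a moderate section with no zero on $S$. Products
of these give such a section of $K_X^e\otimes\Lambda^l$ whenever $e\ge1$
and $l\ge em_S$. Given $t/t'\in\cK$, multiply $t$ and $t'$ by a nonzero
moderate section of $K_X\otimes\Lambda^m$ with $m$ large. Both then lie in
a bundle of this kind, and can be divided by a section with no zero on $S$.

By Lemma~\ref{lem:siegel}, there is a normal finitely generated algebra
$\C[g_1,\dots,g_M]\subset\cK_S$ with fraction field $\cK$ that contains the
$f_i$ and the $a_{ij}^l$. Let $Z$ be its spectrum. Near $S$, the $g_j$
define a holomorphic map $\pi$ to $Z^{\an}$, which is an immersion because
the $f_i$ are coordinates. As $Z$ is normal of dimension $n$, the map $\pi$
is a local isomorphism at the points of $S$. After inverting a function
with no zero on $\pi(S)$, we may assume that
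$(f_1,\dots,f_n):Z\to\mathbb A^n$ is \'etale.

Formula \eqref{eq:connection} now defines a connection on $\cO_Z^q$, which
we filter by the integers $p_j$. Integrability and Griffiths transversality
hold near $\pi(S)$, hence on $Z$. The period differential is injective at
$\pi(S)$. After one more localization it is injective everywhere.

Let $U\subset Y_{\reg}$ be the set where all the generators $g_j$ are
holomorphic and where $s_0$ and the section $t'$ of
Lemma~\ref{lem:rational} do not vanish. Its complement is analytic in $X$,
and in $Y$ by Remmert's theorem. The map $\pi:U\to Z^{\an}$ is \'etale.
Suppose that $\pi(x)=\pi(x')$. An element of $\cK=\C(Z)$ that is
holomorphic at $x$ and $x'$ is regular at $\pi(x)$, so it takes the same
value at both points. Since $\cK$ separates points, $x=x'$.
\end{proof}

\section{Continuation of the period map}\label{sec:continuation}

We now show that $\pi^{-1}$ extends to all of $Z$. This needs two lemmas.
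The first uses completeness, and the second uses finite volume.

Let $Y$ be a Hodge space and $\psi:W\to D$ a holomorphic map from a
connected manifold. A \emph{lift} of $\psi$ is a holomorphic map $\Psi$ to
$Y$ such that locally $\psi=\phi\Psi$ for some period chart $\phi$.

\begin{lemma}\label{lem:lift}
If $Y$ is complete, every germ of a lift of $\psi$ continues analytically,
as a lift, along every path in $W$.
\end{lemma}

\begin{proof}
Suppose that $\Psi$ has been continued along a smooth path $c$ for
$t<t_0$. The path $\Psi c$ has the same length as $\psi c$, so it converges
to a point $y\in Y$. Choose a period chart $\phi:O\to O'$ at $y$. After
translating $\phi$ by an element of $G$, we have $\psi=\phi\Psi$ along a
final segment of the path. A small ball about $c(t_0)$ is mapped by $\psi$
into $O'$, and an open part of this ball is mapped into the closed analytic
set $\phi(O)$. So the whole ball is mapped into $\phi(O)$, and
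$\phi^{-1}\psi$ continues $\Psi$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\BB\subset\C^n$ be a ball, and let $\psi:\BB\to\check D$ be a
horizontal holomorphic immersion. If a connected component $W$ of
$\psi^{-1}(D)$ satisfies $\int_W\psi^*\omega^n<\infty$, then $W=\BB$.
\end{lemma}

\begin{proof}
Choose holomorphic frames of the bundles $\psi^*F^p$. Let $\varrho$ be the
product of their Gram determinants for the flat Hermitian form
$i^wQ(\cdot,\bar\cdot)$. This is a real-analytic function on $\BB$. The
second bilinear relation prescribes the signature of this form on each
$F^p$, and signatures are locally constant where $\varrho\ne0$. So
$\varrho$ vanishes on $\partial W\cap\BB$.

On $W$, the function $|\varrho|$ is the squared Hodge norm of a frame of
$\Lambda$. Hence $\psi^*\omega=-dd^c\log|\varrho|$. Write
$\psi^*\omega^n=\lambda\,dV$. Then $\lambda\varrho^{2n}$ extends to a
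nonzero real-analytic function $P$ on $\BB$. By (H1),
\begin{equation}\label{eq:psh}
 \log\lambda+c_0\log|\varrho|\quad\text{is plurisubharmonic on }W.
\end{equation}

Complexify $P\varrho$, and let $\Sigma\subset\BB$ be the set of real points
at which its reduced zero hypersurface is singular. This is a closed
real-analytic set of dimension at most $2n-2$. At any other real zero of
$P\varrho$, the hypersurface is smooth and stable under conjugation. It is
then defined by a real-analytic coordinate $t$, and $P$ and $\varrho$ are
units times powers of $t$.

Suppose that $z\in\partial W\cap\BB$ and $z\notin\Sigma$. Near $z$ we may
assume that $\{t>0\}\subset W$. On this side, $|\varrho|$ and $\lambda$ are
units times $t^k$ and $t^j$, with integers $k\ge1$ and $j$. The Euclidean
Laplacian of the function in \eqref{eq:psh} is
$$
 -(j+c_0k)\frac{|\nabla t|^2}{t^2}+O(t^{-1}).
$$
Thus $j\le-c_0k<0$, and so $j\le-1$. Then $\lambda$ is not integrable near
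$z$, which contradicts the hypothesis.

We conclude that $\partial W\cap\BB\subset\Sigma$. Since
$\BB\setminus\Sigma$ is connected, it lies in $W$. Finally let
$z\in\Sigma$. As $\dim_\R\Sigma\le2n-2$, almost every complex line through
$z$ meets $\Sigma$ in a countable real-analytic set, that is, in a discrete
set. So $\psi$ maps a punctured disc centered at $z$ horizontally to $D$.
By (H3), $\psi(z)\in D$.
\end{proof}

\begin{theorem}\label{thm:source}
Let $Y$ be a complete Hodge space with $\vol(Y)<\infty$ and
$\delta(Y)<\infty$, and let $S\subset Y_{\reg}$ be finite and nonempty.
There are a smooth affine variety $Z$ with function field $\cK$ and a
holomorphic immersion $\Psi:Z^{\an}\to Y$ with the following property. For
the complement $U\supset S$ of some proper analytic subset of $Y$, the map
$\Psi^{-1}(U)\to U$ is an isomorphism that identifies $\C(Z)$ with $\cK$.
\end{theorem}

\begin{proof}
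Take $Z$, $U$ and $\pi$ from Proposition~\ref{prop:model}. Let
$\BB\subset Z^{\an}$ be a coordinate ball that contains a point
$z_1\in\pi(U)$. Choose a period chart $\phi$ at $\pi^{-1}(z_1)$. Parallel
transport for the algebraic connection extends $\phi\pi^{-1}$ to a
holomorphic map $\psi$ from $\BB$ to the flag variety of $H_\C$. By the
identity theorem, $\psi$ takes values in $\check D$. It is a horizontal
immersion by Proposition~\ref{prop:model}.

Let $W$ be the component of $\psi^{-1}(D)$ that contains $z_1$. By
Lemma~\ref{lem:lift}, the germ of $\pi^{-1}$ continues along every path in
$W$. Apply the identity theorem along a chain of balls. It shows that each
continuation $\Psi$ maps a dense open set into $U$, and that
$\pi\Psi=\mathrm{id}$ on $\Psi^{-1}(U)$. Since $\pi$ is injective, any two
continuations to the same point agree. We obtain a single-valued lift
$\Psi:W\to Y$, which is injective on $\Psi^{-1}(U)$. Therefore
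$$
 \int_W\psi^*\omega^n\le\vol(Y)<\infty,
$$
and Lemma~\ref{lem:boundary} gives $W=\BB$.

Thus $\pi(U)$ is dense in every coordinate ball that meets it, and
$\pi^{-1}$ extends to an immersion of that ball. In particular the closure
of $\pi(U)$ is open. Since $Z^{\an}$ is connected, this closure is all of
$Z^{\an}$. The local extensions agree on a dense set, so they glue.
\end{proof}

\section{Arithmetic quotients}\label{sec:arithmetic}

We return to an arithmetic group $\Gamma$. We use the following theorem
\cite[Theorem~1.1]{BBT}, \cite[Theorem~1.1]{LS}.

\begin{theorem}[Bakker--Brunebarbe--Tsimerman]\label{thm:BBT}
Let $Z$ be a reduced separated algebraic space of finite type over $\C$,
with a period map to $\Gamma\backslash D$. The closure of its image is a
closed analytic subspace. It is the analytification of a quasi-projective
scheme $Y$, the map $Z\to Y$ is algebraic, and $\Lambda$ restricts to an
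ample algebraic $\mathbb Q$-line bundle on $Y$.
\end{theorem}

\subsection{Definable subspaces}

Let $K\supset V$ be the maximal compact subgroup that fixes the Hodge
metric at the base point $o\in D$, and let
$\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Let
$U_PM_PA_P$ be the Langlands decomposition, adapted to $K$, of a minimal
rational parabolic subgroup. The inverses $y_1,\dots,y_\ell$ of the simple
roots are coordinates on $A_P$. A Siegel set is a product
$$
 \mathfrak S=\Omega\cdot\{a\in A_P:\ 0<y_j\le y_0\text{ for all }j\}\cdot K,
$$
where $\Omega\subset U_PM_P$ is compact and semialgebraic. By \cite{BKT},
there is such a set for which finitely many maps
$\mathfrak S\to\Gamma\backslash D$, $g\mapsto g_jg\,o$, are definable and
jointly surjective.

Period maps of smooth quasi-projective varieties are definable in
$\R_{\an,\exp}$ \cite[Theorem~1.3]{BKT}. The proof is local on a normal
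crossings compactification \cite[\S4]{BKT}, so it applies equally to the
complement of a normal crossings divisor in a compact complex manifold.

\begin{lemma}\label{lem:definable}
Let $\Gamma$ be neat. An irreducible closed horizontal subspace
$Y\subset\Gamma\backslash D$ that is definable in an o-minimal structure
has $\tau(Y)<\infty$.
\end{lemma}

\begin{proof}
An invariant connection on a homogeneous bundle with fiber $E_o$ is given
by a $V$-equivariant linear map
$\mathfrak g\to\operatorname{End}(E_o)$. The Weil operator lies in $V$. It
acts by $-1$ on $\mathfrak p$, and by a scalar on the fibers of $\Lambda$
and of the horizontal bundle $T^hD$. So the Chern connections of these two
bundles involve only the $\mathfrak k$-component of $g^{-1}dg$.

Let $\mathcal F$ be the compact manifold of orthonormal $n$-frames in
$T^h_oD$. A point of $G\times\mathcal F$ determines a point of $D$, a
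horizontal $n$-plane there, and a unit vector in its determinant. The
connection on the tautological $n$-plane bundle is the orthogonal
projection of the connection on $T^hD$. Its determinant therefore has a
connection form on $G\times\mathcal F$ of the following kind: a smooth form
on $\mathcal F$, plus a linear combination of the components of
$(g^{-1}dg)_{\mathfrak k}$ with coefficients in $C^\infty(\mathcal F)$. The
same is true of $\Lambda$. Up to constants, the differentials of these two
forms pull back to $\kappa$ and $\omega$ along any local lift of the Gauss
map of $Y_{\reg}$.

For $g=pak\in\mathfrak S$, the form $a^{-1}da$ takes values in
$\mathfrak p$. Hence
$$
 (g^{-1}dg)_{\mathfrak k}
 =\Ad(k^{-1})\bigl(\Ad(a^{-1})\,p^{-1}dp\bigr)_{\mathfrak k}+k^{-1}dk.
$$
On the Lie algebra of $U_PM_P$, the operator $\Ad(a^{-1})$ is polynomial in
the $y_j$. So both connection forms extend smoothly to the compact
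semialgebraic set
$$
 \Omega\times[0,y_0]^\ell\times K\times\mathcal F.
$$

The set $Y_{\reg}$ and its Gauss map are definable. By definable choice, we
can partition $Y_{\reg}$ into finitely many definable pieces, and lift the
Gauss map on each piece definably to this compact set. The lifts are $C^1$
outside a null set, and their images have dimension at most $2n$. By the
Cauchy--Crofton formula, such bounded definable sets have finite
$2n$-dimensional measure. Hence
$\int_{Y_{\reg}}\kappa\wedge\omega^{n-1}<\infty$.

The same argument, without the factor $\mathcal F$, shows that
$\int_{Y'}\omega^{\dim Y'}$ is finite for every irreducible definable
analytic subset $Y'$. The singular locus of $Y$ has finitely many
irreducible components, and each is definable \cite{PS}. A component of $R$
that is not contracted maps onto one of these, of dimension $n-1$. Since
normalization is finite, there are finitely many such components of $R$,
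and each has finite degree over its image. So $\int_R\omega^{n-1}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:image}]
If (i) holds, $Y$ is the image of the period map of a smooth
quasi-projective resolution, so (iii) holds. Lemma~\ref{lem:definable}
shows that (iii) implies (ii). Assume (ii). By Proposition~\ref{prop:tau}
and Theorem~\ref{thm:source}, a smooth affine variety has a period map with
dense image in $Y$. Theorem~\ref{thm:BBT} gives (i) and the ampleness of
$\Lambda$.
\end{proof}

\subsection{The image of an analytic source}

\begin{proof}[Proof of Theorem~\ref{intro:source}]
It suffices to find a finite disjoint union $Z$ of smooth affine varieties,
with a period map whose image has closure $\overline{\Phi(B)}$.
Theorem~\ref{thm:BBT} then gives $Y$, $i$ and the ampleness, and $\Phi$
factors through $Y^{\an}$ because $B$ is reduced.

In case (b), first resolve $\bar B$, so that $B$ is the complement of a
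simple normal crossings divisor in a compact manifold. In both cases choose
a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index. As in
\cite[Theorem~6.7]{LS}, the germs of local lifts of $\Phi$ to
$\Gamma'\backslash D$ form a finite unramified cover of $B$. Its components
again satisfy (a) or (b); for (b) this is the Grauert--Remmert extension
theorem for finite covers. The map
$\Gamma'\backslash D\to\Gamma\backslash D$ is finite. To construct $Z$, we
may therefore assume that $\Gamma$ is neat, that $B$ is connected, and that
$\Phi$ is not constant.

In case (a), let $n$ be the generic rank of $\Phi$. By
Proposition~\ref{prop:kahler}, $\overline{\Phi(B)}$ is an irreducible
closed horizontal subspace of dimension $n$, with finite volume and finite
$\delta$. Theorem~\ref{thm:source} provides $Z$.

In case (b), add to $B$ the boundary points with trivial local monodromy.
By Griffiths' theorem \cite[\S9]{Griffiths1970III}, $\Phi$ extends to a
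proper period map on the enlarged manifold. By Remmert's theorem,
$\overline{\Phi(B)}$ is an irreducible closed analytic subspace, and it is
horizontal. It is definable because $\Phi$ is.
Theorem~\ref{intro:image} provides $Z$.

It remains to prove that $f$ is meromorphic in case (b). We work on the
resolution of $\bar B$, and embed $Y$ in $\mathbf P^M$. The map $\Phi$ is
definable, and so is $i$ \cite[\S6]{BBT}. Hence the graph of $f$ is a closed
analytic subset of $B\times\mathbf P^M$ that is definable in the compact
manifold $\bar B\times\mathbf P^M$. It has finite volume, so its closure is
analytic by Bishop's theorem \cite{Bishop}. By Remmert's theorem, the same
holds over the original space $\bar B$.
\end{proof}

\section{Complete Hodge metrics and finite volume}\label{sec:examples}

\subsection{Arbitrary monodromy}

\begin{proof}[Proof of Theorem~\ref{intro:intrinsic}]
Adding the conjugate variation doubles the Hodge metric, so we may assume
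that the variation is real. Then $Y$ is a complete Hodge space, and the
scalar curvature is integrable exactly when $\tau(Y)<\infty$.

Suppose that $Y$ is quasi-projective. Apply
Proposition~\ref{prop:kahler}(2) to the identity map, with a metric of
Poincar\'e type on the source. The form $\omega^n$ is then admissible, and
$\tau(Y)\le\delta(Y)<\infty$.

Conversely, suppose that $\tau(Y)<\infty$. For each nonempty finite set
$S\subset Y$, Proposition~\ref{prop:tau} and Theorem~\ref{thm:source} give
$\Psi_S:Z_S^{\an}\to Y$. This is a local isomorphism and is injective on a
dense open set, so it is an open embedding.

All the $Z_S$ have function field $\cK$. A rational function on a smooth
variety is regular wherever it extends holomorphically. Hence the birational
map $Z_S\dashrightarrow Z_{S'}$ is regular exactly on
$\Psi_S^{-1}(\Psi_{S'}(Z_{S'}))$. The $Z_S$ therefore glue to a smooth
integral scheme $\mathcal Y$, locally of finite type, with
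$\mathcal Y^{\an}=Y$. It is separated because $Y$ is Hausdorff.

We show that $\mathcal Y$ is quasi-compact, using the argument with short
loops from Griffiths' properness theorem. Fix $Z=Z_S$ and a smooth
projective compactification $\bar Z$ with simple normal crossings boundary.
Let $Z^+\subset\bar Z$ be the domain of the rational map
$\bar Z\dashrightarrow\mathcal Y$. It is enough to show that every $y\in Y$
lies in the image of $Z^+$.

Choose a disc $c:\Delta\to Y$ with $c(0)=y$ and $c(\Delta^*)\subset Z$. It
extends to a disc in $\bar Z$, with some center $z$. Take coordinates at $z$
in which $Z$ is $(\Delta^*)^k\times\Delta^{n-k}$. By (H3), the $k$
coordinate circles through $c(t)$ have Hodge length tending to zero as
$t\to0$. For small $t$ they lie in a simply connected neighborhood of $y$ in
$Y$, so their monodromies are trivial. By (H3) again, the period map extends
to $\Delta^n\to D$. By Lemma~\ref{lem:lift}, $\Psi_S$ extends
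holomorphically to $\Delta^n$, and it maps $z$ to $y$. Thus $z\in Z^+$.

So $\mathcal Y$ is a smooth variety in which every finite set lies in an
affine open subset. A normal variety with this property is quasi-projective
\cite{Benoist}.
\end{proof}

\subsection{Finite volume inside a period image}

\begin{proposition}\label{prop:stoll}
Let $Y$ be as in Theorem~\ref{intro:image}, and suppose that $Y$ lies in a
quasi-projective period image $Y'\subset\Gamma\backslash D$. If
$\vol(Y)<\infty$, then $Y$ is an algebraic subvariety of $Y'$.
\end{proposition}

\begin{proof}
For some $m$, sections of $\Lambda^m$ that vanish at the boundary embed $Y'$
in a projective space \cite[Theorem~6.2]{BBT}. Their Hodge norms are
bounded, since the Hodge metric has logarithmic growth \cite{CKS}. Let $s$
be a form of degree $d$ in these sections that does not vanish identically
on $Y$. Apply Lemma~\ref{lem:mass} on $X$, with $T=0$ and
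$$
 u=\log(\epsilon+|s|^2),\qquad
 P=(dd^cu+md\,\omega)\wedge\omega^{n-1},\qquad P'=md\,\omega^n.
$$
As in Lemma~\ref{lem:moderate}, we get $\operatorname{ord}_{x_0}s\le Cd$. So
the Hilbert function of the Zariski closure of $Y$ is $O(d^n)$. That closure
is irreducible of dimension $n$, and hence its trace on $Y'$ is $Y$.
\end{proof}

\subsection{Examples}

Put $C_0=\C\setminus\{0,1\}=\Gamma(2)\backslash\mathfrak H$, and let
$E_\lambda$ be the Legendre family over $C_0$.

\begin{example}\label{ex:exp}
Let $B=\{z\in C_0:e^z\ne1\}$, with the family $E_z\times E_{e^z}$. Pass to a
connected finite unramified cover with level four structure. Since the graph
of $e^z$ is closed in $C_0^2$, the period image is a closed transcendental
curve in a neat quotient of Siegel space. By Borel's theorem \cite{Borel},
it is not quasi-projective.

On the other hand, $B$ and its finite covers carry metrics with any two of
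the three properties in Theorem~\ref{intro:source}(a). The hyperbolic metric
of $B$ is complete, with curvature $-1$. The restriction of the hyperbolic
metric of $C_0$ has finite area and curvature $-1$. Adding cusp metrics of
summable areas to this restriction, near the punctures $2\pi ik$, gives a
complete metric of finite area.
\end{example}

\begin{example}\label{ex:volume}
We construct a complete Hodge metric of finite area on a curve that is not
algebraic. The region $\{y>1\}/(x\sim x+2)$ is a cusp of the hyperbolic
surface $C_0$. For every $k\ge1$, cut this cusp along the two rays
$$
 \{x=4^{-k},\ y\ge k+1\},\qquad \{x=2\cdot4^{-k},\ y\ge k+1\}.
$$
Using the translation by $4^{-k}$, glue the two inner banks to each other
and the two outer banks to each other. The strip between the rays becomes a
new cusp, and the two endpoints become one point of angle $4\pi$. The cuts
are locally finite, so we obtain a Riemann surface $C$. Each step replaces a
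cylinder by a pair of pants. Hence $C$ is planar and has infinitely many
ends.

The branched hyperbolic metric on $C$ has the same area as $C_0$. It is
complete, because the gluings preserve $y$ and each region $\{1\le y\le T\}$
is compact. Its developing map is holomorphic, with holonomy in
$\mathrm{PSL}_2(\Z[\frac12])$. As $\pi_1(C)$ is free, the holonomy lifts to
$\mathrm{SL}_2(\Z[\frac12])$. This defines a polarized variation
$\mathbb V_1$ of weight one and rank two.

By Koebe's theorem, $C$ embeds in $\mathbf P^1$, and the complement is
infinite. So there is an open embedding $C\hookrightarrow C_0$. Let
$\mathbb V_2$ be the restriction of the Legendre variation. Its period map
is an immersion, and its Hodge metric has finite area.

The variation $\mathbb V_1\oplus\mathbb V_2$ has monodromy in
$\mathrm{Sp}_4(\Z[\frac12])$. Its period map is an immersion, and its Hodge
metric is complete with finite area. Yet $C$ is not quasi-projective. Thus
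integrable scalar curvature cannot be weakened to finite volume in
Theorem~\ref{intro:intrinsic}, and a proof that finite volume suffices in
Theorem~\ref{intro:image} would have to use the discreteness of $\Gamma$.
\end{example}

\end{document}
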